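\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\lf}{\mathfrak l}
\newcommand{\uf}{\mathfrak u}
\newcommand{\kf}{\mathfrak k}
\newcommand{\cf}{\mathfrak c}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\sq}{\mathfrak{sq}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\U}{\mathrm U}
\newcommand{\Sr}{\mathrm S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\av}{\mathbf a}
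\newcommand{\ev}{\mathbf e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\Large\bf Segal--Sugawara vectors and the Feigin--Frenkel center\\
for the queer Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the center of the affine vertex superalgebra associated with the queer Lie
superalgebra $\q_n$ for every $n$. We construct explicit Segal--Sugawara vectors, calculate
their Harish-Chandra images, and prove that those of odd degree generate the center as a
differential algebra. The center is isomorphic to the ring of invariants of the group
$\Sp_{n-1}$, odd symplectic if $n$ is even, on the space of arcs in $\CC^n$. This gives its
defining relations and shows that its Hilbert series counts column-strict plane partitions
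with at most $n$ rows. We also obtain generators of the center for the simple Lie
superalgebras $\psq_n$.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional Lie superalgebra over $\CC$ with an even supersymmetric
invariant bilinear form $\kappa$. Put $x[r]=xt^r$ and $\g_-=t^{-1}\g[t^{-1}]$. The relations
\[
\big[x[r],y[s]\big]=[x,y][r+s]+r\,\delta_{r,-s}\,\kappa(x,y)
\]
define a central extension of $\g[t,t^{-1}]$. Its vacuum module $V_\kappa(\g)\cong\U(\g_-)$ is
induced from the trivial representation of $\g[t]$. It is a vertex superalgebra with the
\emph{center}
\[
\z_\kappa(\g)=\{S\in V_\kappa(\g)\mid \g[t]\,S=0\},
\]
whose elements are the \emph{Segal--Sugawara vectors}. They form a subalgebra of $\U(\g_-)$
stable under the derivation $T=-d/dt$. If $\g$ is a simple Lie algebra and $\kappa$ is the
\emph{critical level}, that is, minus one half of the Killing form, then the center is
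described by the theorem of Feigin and Frenkel \cite{FF}, \cite{F}: the Harish-Chandra map
identifies it with the intersection of the kernels of screening operators, which is a
classical $\mathcal W$-algebra.

Explicit generators for the classical Lie algebras were found in \cite{CM}, \cite{CT},
\cite{M1} and \cite{Y}. Molev \cite{M2} brought them to a common form, a sum over partitions
weighted by the sizes of conjugacy classes in the symmetric group. Less is known about Lie
superalgebras. Molev and Ragoucy \cite{MR} constructed Segal--Sugawara vectors for
$\gl_{m|n}$ and conjectured that they generate the center. This was proved for $\gl_{1|1}$ in
\cite{MM}, for $\gl_{2|1}$ in \cite{AN}, and for $\gl_{n|1}$ by Adamovi\'c, Feigin and
Nakatsuka \cite{AFN}, who describe the center by a pseudo-differential operator. For the
orthosymplectic Lie superalgebras, vectors and their Harish-Chandra images are available
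\cite{MNR}, and the center for $\mathfrak{osp}_{1|2n}$ is determined in \cite{Tak}. The
complete descriptions among these results concern superalgebras of defect at most one.

Here we solve the problem in all ranks for the \emph{queer Lie superalgebra} $\q_n$, the second
super-analogue of $\gl_n$. It has no nonzero even supersymmetric invariant form, so the only
level is $\kappa=0$, which is critical. We denote the center by $\z(\widehat\q_n)$. There is no
quadratic Casimir element to give a Sugawara construction, and the Cartan subalgebra is not
abelian. The center of $\U(\q_n)$ was found by Sergeev \cite{S}, and Nazarov \cite{N}
constructed its Capelli elements, but we know of no earlier results on $\z(\widehat\q_n)$.

We first show that every invariant in $\Sr(\q_n)$ lifts to a Segal--Sugawara vector by a closed
formula. This produces vectors $\phi_1,\phi_2,\dots$ of the same shape as those in \cite{M2}.
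Their Harish-Chandra images are the coefficients of the pseudo-differential operator
\[
(D-a_n)^{-1}(D+a_n)\cdots(D-a_1)^{-1}(D+a_1),
\]
a differential version of the generating series of Schur's $Q$-functions.

Our main results, Theorems~\ref{thm:main} and~\ref{thm:iso}, say that
$\phi_1,\phi_3,\phi_5,\dots$ and their derivatives generate the center, and that
\[
\z(\widehat\q_n)\cong\CC\big[\,\CC^n[[z]]\,\big]^{\Gamma}.
\]
Here $\Gamma=\Sp_{n-1}$ for odd $n$. For even $n$ it is the stabilizer of a nonzero vector in
$\Sp_n$, often called the odd symplectic group. The group appears because the $n-1$ screening
operators for $\q_n$ become symplectic transvections after a nonlinear change of variables.
Classical invariant theory then gives the relations and the Hilbert series. We also treat
the simple Lie superalgebras $\psq_n$, and derive formulas for Casimir elements and commuting
Gaudin Hamiltonians for $\q_n$.

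\section{Segal--Sugawara vectors}

To avoid signs, we calculate with even elements of $\g\otimes\Lambda$, where $\Lambda$ is a
supercommutative algebra of formal power series. An odd element of $\g$ is first multiplied by
an auxiliary odd parameter. Tensor products with $\Lambda$ are completed. The symmetrization
map from a symmetric algebra to an enveloping algebra is denoted by $\varpi$.

\subsection{Generators of $\z(\widehat\q_n)$}

Let $Q=\CC\oplus\CC\theta$ be the superalgebra with $\theta$ odd and $\theta^2=1$. Then
$\g=\q_n$ is the associative superalgebra $\mathrm{Mat}_n\otimes Q$ equipped with the
supercommutator. For $x\in\mathrm{Mat}_n$ we write $\bar x=x\otimes\theta$. The \emph{odd trace}
is given by $\otr x=0$ and $\otr\bar x=\tr x$; it vanishes on $[\g,\g]$. The Cartan subalgebra
$\h=\h_0\oplus\h_1$ is spanned by the $e_{ii}$ and $\bar e_{ii}$.

We write even elements of $Q\otimes\Lambda$ as $y=y^0+\theta y^1$. Take even variables
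$u_i^0,v_i^0$ and odd variables $u_i^1,v_i^1$ for $i=1,\dots,n$. Let $u$ be the column with the
entries $u_i=u_i^0+\theta u_i^1$ and let $v$ be the row with the entries
$v_i=v_i^0+\theta v_i^1$. The matrix $uv$ and its powers are even elements of
$\g\otimes\Lambda$. Define a linear functional $\EE$ on polynomials in these variables. It is
multiplicative over distinct indices $i$, and for one index
\[
\EE\,(u^0v^0)^k=k!,\qquad \EE\,u^1v^1(u^0v^0)^k=-k!,
\]
all other monomials being sent to zero. Let $c_\lambda$ be the number of permutations of
cycle type $\lambda=(\lambda_1,\dots,\lambda_\ell)$, and set
\begin{equation}\label{phi}
\phi_m=\frac1{m!}\sum_{\lambda\vdash m}c_\lambda\;
\EE\;\varpi\Big((uv)^{\lambda_1}[-\lambda_1]\cdots(uv)^{\lambda_\ell}[-\lambda_\ell]\Big)
\in\U(\g_-).
\end{equation}
For example, $\phi_1=2I[-1]$, where $I$ is the identity matrix.

\begin{thm}\label{thm:main}
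The elements $\phi_m$ are Segal--Sugawara vectors for $\q_n$. The algebra $\z(\widehat\q_n)$ is
generated by the $T^r\phi_m$ with $m$ odd and $r\geqslant0$. If $n\geqslant2$, then no odd value
of $m$ can be omitted.
\end{thm}

The first claim is proved in Sec.~\ref{sec:sym} and the other two in Sec.~\ref{sec:proof}.

\begin{remark}
If $\theta$ and the odd variables are dropped, then \eqref{phi} becomes, up to a scalar, the
combination of symmetrized $\lambda$-permanents for $\gl_n$ in \cite[Thm~2.1]{M2}. That formula
is the model for our definition.
\end{remark}

\subsection{Symmetrization map}\label{sec:sym}

We begin with two general facts. Let $\m$ be a finite-dimensional Lie superalgebra with a form
$\kappa$. For $r\geqslant0$ let $x[r]$ act on $\Sr(\m_-)$ as the derivation
\begin{equation}\label{der}
y[-s]\mapsto
\begin{cases}[x,y][r-s]&\text{if } s>r,\\ r\,\kappa(x,y)&\text{if } s=r,\\ 0&\text{if } s<r.\end{cases}
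\end{equation}
We call $f\in\Sr(\m_-)$ \emph{invariant} if all these derivations annihilate it. The
Poincar\'e--Birkhoff--Witt symbol of an element of $\z_\kappa(\m)$ is invariant with $\kappa$
replaced by $0$. Given a decomposition of superspaces $\m=\sfr\oplus\cf$, let $f|_\sfr$ be the
image of $f$ under the homomorphism $\Sr(\m_-)\to\Sr(\sfr_-)$ which kills $\cf_-$.

\begin{lem}\label{lem:res}
Suppose that there is an even linear function $\lambda$ on $\m$ which vanishes on $\cf$ and
satisfies $\lambda([\m,y])\ne0$ for all nonzero $y\in\cf$. Then $f|_\sfr\ne0$ for every nonzero
invariant $f$.
\end{lem}

\begin{proof}
Assume that $f|_\sfr=0$. Take the component of $f$ of the lowest degree in $\cf_-$, which is
positive, and let $f'$ be its part of the highest total degree. Then $f'$ is annihilated by the
part of \eqref{der} which lowers the degree in $\cf_-$ and preserves the total degree:
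\[
\sum_{y}\sum_{s>r}[x,y]_\sfr[r-s]\,\frac{\partial f'}{\partial y[-s]}=0,
\]
where $y$ runs over a basis of $\cf$. Let $s$ be maximal such that $f'$ involves some $y[-s]$,
and take $r=s-1$. We get a linear system for the $\partial f'/\partial y[-s]$ with the matrix
$\big([x,y]_\sfr[-1]\big)$. This matrix has full column rank at $\lambda$. Hence it has a left
inverse after localization at a nonzero element of $\Sr(\sfr_0[-1])$, and such an element is
not a zero divisor. So all $\partial f'/\partial y[-s]$ vanish, a contradiction.
\end{proof}

The lemma applies to $\m=\q_n$ and $\sfr=\h_0$, with $\cf$ spanned by the remaining basis
elements, because $[e_{ij},e_{ji}]=e_{ii}-e_{jj}$ and $[\bar e_{ij},\bar e_{ji}]=e_{ii}+e_{jj}$.
The substitution $x\mapsto x[-1]$ embeds $\Sr(\g)^\g$ into the invariants in $\Sr(\g_-)$. In
particular, \emph{all elements of $\Sr(\q_n)^{\q_n}$ are even}.

The second fact is integration by parts. Let $\xi_1,\dots,\xi_N$ be generic even elements of
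$\g\otimes\Lambda$, so that $\Lambda$ is the algebra of power series in their coordinates. For
$y\in\g\otimes\Lambda$ let $X_y$ be the derivation of $\Lambda$ with $X_y\xi_r=[y,\xi_r]$.
Identify $\Sr(\g^{\oplus N})$ with the graded dual of $\Lambda$ by
$f=\langle f,\exp(\xi_1\oplus\dots\oplus\xi_N)\rangle$. An element $f$ is $\g$-invariant if and
only if $\langle f,X_e\varphi\rangle=0$ for all $e\in\g$ and $\varphi\in\Lambda$. For such $f$
and even $y$, expand $y$ in a basis of $\g$ and use the Leibniz rule to get
\begin{equation}\label{parts}
\langle f,X_y\varphi\rangle=-\langle f,(\dv y)\,\varphi\rangle,\qquad
\dv y=\str_\g\big(e\mapsto X_e\,y\big).
\end{equation}

Now take $N=1$ and $\xi=\xi_1$, and define a linear map $\Psi:\Sr(\g)\to\U(\g_-)$ by
\begin{equation}\label{psi}
\Psi(f)=\langle f,\gamma(\xi)\rangle,\qquad
\gamma(\xi)=\exp\sum_{r\geqslant1}\frac{\xi^r[-r]}{r}.
\end{equation}
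This is a loop version of the special symmetrization studied by Olshanski \cite{O}. For
$\gl_n$, a related construction of Gaudin Hamiltonians by matrix derivatives appears in
\cite{ALTZ}.

\begin{prop}\label{prop:psi}
If $f\in\Sr(\q_n)^{\q_n}$, then $\Psi(f)\in\z(\widehat\q_n)$.
\end{prop}

\begin{proof}
Evaluated in the matrix algebra, the exponential \eqref{psi} equals $G=t\,(t-\xi)^{-1}$.
Conjugation by an exponential and its logarithmic derivative are given by Lie series, so for
$\gamma=\gamma(\xi)$ they can be found from $G$. For $r\geqslant0$ we have
\[
G^{-1}xt^rG=xt^r+t^r[x,\xi](t-\xi)^{-1},\qquad G^{-1}X_yG=[y,\xi](t-\xi)^{-1}.
\]
The negative powers of $t$ in the first expression add up to $[x\xi^r,\xi](t-\xi)^{-1}$.
Therefore, in the vacuum module,
\[
x[r]\cdot\gamma=X_y\gamma,\qquad y=x\,\xi^r.
\]
The supertrace of the operator $e\mapsto x\,e\,x'$ on $\mathrm{Mat}_n\otimes Q$ equals
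$\pm2\otr x\,\otr x'$. Indeed, the factor $\mathrm{Mat}_n$ contributes the product of two traces,
while on $Q$ only multiplication by $\theta$ on both sides has nonzero supertrace. Since
$X_ey=x\,e\,\xi^r-x\,\xi^re$ and $\otr I=0$, we find $\dv y=\pm2\otr x\,\otr\xi^r$. By
\eqref{parts}, it remains to check that
\begin{equation}\label{odd}
\langle f,(\otr\xi^r)\,\varphi\rangle=0\qquad\text{for all }\varphi\in\Lambda.
\end{equation}
The function $\otr\xi^r$ is odd and invariant, and $f$ is even. So the left hand side, as a
functional of $\varphi$, is an odd element of $\Sr(\g)^\g$. It is therefore zero.
\end{proof}

The functional $\EE$ is the Gaussian integral for the quadratic form $w=(vu)^0$: we have
$\EE\,\partial\varphi=\EE\,(\partial w)\varphi$ for the derivative $\partial$ in any variable.
Hence it is invariant under the linear vector fields which preserve $w$. These include the
fields $u\mapsto eu$, $v\mapsto-ve$ for $e\in\g$, which send $uv$ to $[e,uv]$. Thus the
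functional $\varphi\mapsto\EE\,\varphi(uv)$ on polynomials of degree $m$ is an element
$f_m\in\Sr^m(\g)^\g$. Expanding \eqref{psi} gives $\phi_m=\Psi(f_m)$, and the first claim of
Theorem~\ref{thm:main} follows.

\section{Harish-Chandra images}

\subsection{Parabolic projections}\label{sec:par}

Let $\lf\subset\g$ be a subalgebra of block-diagonal matrices, and write
$\g=\uf^-\oplus\lf\oplus\uf^+$, where $\uf^-$ and $\uf^+$ are strictly lower and upper
block-triangular. Put $\U=\U(\g[t,t^{-1}])$ and consider the projection
\[
\pi:\U\to\U(\lf[t,t^{-1}])\qquad\text{along}\quad \uf^-[t,t^{-1}]\,\U+\U\,\uf^+[t,t^{-1}].
\]
It is a map of $\U(\lf[t,t^{-1}])$-bimodules, commutes with vector fields in $t$, sends
$\U(\g_-)$ to $\U(\lf_-)$, and is multiplicative on elements of $\h_0$-weight zero. For $\lf=\h$
it is the \emph{Harish-Chandra map} $\chi$, and $\chi\circ\pi=\chi$ for every $\lf$. Set
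\begin{equation}\label{kappa}
\kappa(x,y)=\str_{\uf^-}(\ad x\,\ad y),\qquad x,y\in\lf.
\end{equation}
The even and odd parts of $\uf^-$ are isomorphic $\lf_0$-modules. Hence
$\kappa(\lf_0,\lf)=0$ and $\str_{\uf^-}\ad y=0$ for $y\in\lf$. The form $\kappa$ need not vanish
on the odd part of $\lf$. Let $\Ac$ be the algebra of polynomials in the $e_{ii}[-r]$ with
$r\geqslant1$.

\begin{prop}\label{prop:levi}
The map $\pi$ sends $\z(\widehat\q_n)$ into $\z_\kappa(\lf)$. The map $\chi$ is an embedding of
differential algebras $\z(\widehat\q_n)\hookrightarrow\Ac$.
\end{prop}

\begin{proof}
The derivation $L=-t^2d/dt$ acts on vacuum modules and preserves their centers. Consider any
Lie superalgebra $\m$ with a form $\kappa$, and let $\gamma=\exp\sum_r\xi_r[-r]$ with even
$\xi_r\in\m\otimes\Lambda$ having no constant terms. Modulo $\m_-\otimes\Lambda$,
\[
\gamma^{-1}x[1]\,\gamma\equiv x[1]+[x,\xi_1]+\kappa(x,\xi_1),\qquad
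\gamma^{-1}L\,\gamma\equiv L+\xi_1.
\]
So the actions on $V_\kappa(\m)$ are given by
\begin{equation}\label{act}
x[1]\cdot\gamma=\big[x[1],\gamma\big]-\gamma\,[x,\xi_1]+\kappa(x,\xi_1)\,\gamma,\qquad
L\cdot\gamma=[L,\gamma]-\gamma\,\xi_1,
\end{equation}
where the right hand sides are calculated in $\U(\m[t,t^{-1}])$, with no central term.

Let $S\in\U(\g_-)$ be $\g$-invariant. Then $S=\langle f,\gamma\rangle$, where
$\xi_1,\dots,\xi_N$ are generic and $f=\varpi^{-1}(S)$ is $\g$-invariant. In the Gauss
decomposition $\gamma=\gamma^-\gamma^\circ\gamma^+$ we have $\pi(\gamma)=\gamma^\circ$. This is an
exponential for $\lf$ whose coefficient of $t^{-1}$ is the $\lf$-component $\xi_1^\circ$ of
$\xi_1=\xi_1^-+\xi_1^\circ+\xi_1^+$. Let $C$ be either $\ad x$ with $x\in\lf$ or the identity
operator on $\g$, and put $y=C\xi_1^-$. Since $\pi(y\gamma)=0$,
\[
\pi(\gamma\,C\xi_1)=\gamma^\circ\,C\xi_1^\circ-\pi([y,\gamma])
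=\gamma^\circ\,C\xi_1^\circ-X_y\gamma^\circ.
\]
Furthermore, $X_ey=C[e,\xi_1]^-$. The components $\xi_1^\pm$ shift the grading by blocks and do
not contribute to the supertrace, so $\dv y=-\str_{\uf^-}(C\ad\xi_1^\circ)$. By \eqref{parts},
\[
\big\langle f,\pi(\gamma\,C\xi_1)\big\rangle
=\big\langle f,\ \gamma^\circ\,C\xi_1^\circ-\str_{\uf^-}(C\ad\xi_1^\circ)\,\gamma^\circ\big\rangle.
\]
Compare \eqref{act} for $\g$ at the level $0$ with \eqref{act} for $\lf$ at the level
\eqref{kappa}. We obtain
\[
\pi(x[1]\cdot S)=x[1]\cdot\pi(S)\quad(x\in\lf),\qquad \pi(L\cdot S)=L\cdot\pi(S).
\]
Thus $\pi(\z(\widehat\q_n))$ is stable under $L$ and annihilated by $\lf[0]$ and $\lf[1]$. As
$[L,x[r]]=-r\,x[r+1]$, it is annihilated by $\lf[t]$.

Now let $\lf=\h$. We have $\Ac\subset\z_\kappa(\h)$. If $f$ is the symbol of an element of
$\z_\kappa(\h)$, then $f-f|_{\h_0}$ is invariant, so it is zero by Lemma~\ref{lem:res}. Induction
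on the degree gives $\z_\kappa(\h)=\Ac$. Finally, if $S\in\z(\widehat\q_n)$ has the symbol
$f\ne0$, then $f|_{\h_0}\ne0$ by the same lemma, and this is the leading term of $\chi(S)$.
\end{proof}

\subsection{Images of the generators}

Put $a_i=e_{ii}[-1]$ and $a_i(z)=\sum_{r\geqslant0}e_{ii}[-r-1]\,z^r$, so that $T$ acts on
$a_i(z)$ as $d/dz$. We grade $\U(\g_-)$ by giving $x[-r]$ the \emph{weight} $r$. Let $\zeta$ be a
formal variable and set
\[
D=\zeta^{-1}-T,\qquad R_i=(D-a_i)^{-1}(D+a_i)=1+2\,(D-a_i)^{-1}a_i.
\]
The $R_i$ are power series in $\zeta$ whose coefficients are operators on $\Ac$.

\begin{thm}\label{thm:hc}
We have
\[
1+\sum_{m\geqslant1}\chi(\phi_m)\,\zeta^m=R_n\cdots R_1\,1.
\]
\end{thm}

\begin{proof}
On both sides the coefficient of $\zeta^m$ has weight $m$. So we may put $\zeta=1$ and calculate
$\EE\,\chi(\gamma(uv))$ in the completion by weight. The matrix corresponding to $\gamma(uv)$ is
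$G=1+u\,(t-vu)^{-1}v$. Let $d_1,\dots,d_n$ be the diagonal entries in its Gauss decomposition.
Then $d_i^{-1}$ is the last diagonal entry of the inverse of the upper left $i\times i$ block
of $G$, which gives
\[
d_i^{-1}=1-u_i\,(t-s_i)^{-1}v_i,\qquad s_i=\sum_{j>i}v_ju_j.
\]
Hence $\chi(\gamma(uv))=\exp\sum_i e_{ii}\log d_i$ in $\U(\h_-)\otimes\Lambda$. By
Proposition~\ref{prop:levi}, $\chi(\phi_m)$ is unchanged if we apply $\varpi^{-1}$ and then set
the odd generators of $\h_-$ to zero. Therefore we need to find
\begin{equation}\label{gauss}
\EE\prod_{i=1}^n\exp\big(e_{ii}\log d_i^{\,0}\big).
\end{equation}
Here we used that $(\theta y^1)^2=0$, so that $(\log y)^0=\log y^0$ and $(y^{-1})^0=(y^0)^{-1}$.

We apply $\EE$ to the variables with $i=1,2,\dots,n$ in turn. We claim that after $i$ steps the
first $i$ factors become $\varphi_i(s_i^0)$, where $\varphi_i(z)$ is $R_i\cdots R_1\,1$ with
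$a_j$ replaced by $a_j(z)$ and $T$ by $\partial_z$. Consider the step $i$ and drop this index.
Put $\varepsilon=u^1v^1$ and $w=(vu)^0=u^0v^0+\varepsilon$. Then $(uv)^0=w-2\varepsilon$, and the
previous steps contribute $\varphi_{i-1}(s^0+w)$. The $i$-th factor of \eqref{gauss} has degree at
most one in the odd parameter $s^1$. The coefficient of $s^1$ is odd in $u^1,v^1$ and is killed
by $\EE$. So we may assume that $s=s^0$. Then
\[
e_{ii}\log d_i^{\,0}=e_{ii}\log\frac{t-s}{t-s-w+2\varepsilon}
=\int_s^{s+w}a_i(z)\,dz-2\varepsilon\,a_i(s+w).
\]
The definition of $\EE$ gives $\EE\,\psi(w)=\psi(0)$ and
$\EE\,\varepsilon\,\psi(w)=-\sum_{k\geqslant0}\psi^{(k)}(0)$. Also,
\[
\exp\Big(\int_s^{s+w}a_i(z)\,dz\Big)\,\psi(s+w)=e^{\,w(\partial_s+a_i(s))}\,\psi(s).
\]
So the result of the step is
$\varphi_{i-1}(s)+2\,(1-\partial_s-a_i(s))^{-1}a_i(s)\,\varphi_{i-1}(s)=\varphi_i(s)$, as claimed.
The theorem follows because $s_n=0$.
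\end{proof}

\subsection{Symplectic invariants}\label{sec:inv}

Let $\ev_1,\dots,\ev_n$ be the standard basis of $\CC^n$. Define a linear form $\sigma$ and a
skew-symmetric form $\omega$ by
\[
\sigma(\ev_i)=1,\qquad \omega(\ev_i,\ev_j)=\sgn(i-j),
\]
and let $\Gamma\subset\mathrm{GL}_n$ be the group preserving both. If $n$ is odd, the kernel of
$\omega$ is spanned by $\ev_1-\ev_2+\dots+\ev_n$, on which $\sigma$ equals $1$, and
$\Gamma=\Sp(\ker\sigma)=\Sp_{n-1}$. If $n$ is even, $\omega$ is nondegenerate,
$\sigma=\omega(v_*,\cdot)$ for a vector $v_*$, and $\Gamma$ is the stabilizer of $v_*$ in
$\Sp_n$. In both cases $\Gamma$ is connected. Its Lie algebra is spanned by the operators
\[
E_{y,y'}=y\,\omega(y',\cdot)+y'\,\omega(y,\cdot)
\]
with $y,y'\in\ker\sigma$. For any $y\in\CC^n$ write $E_y=y\,\omega(y,\cdot)$. Set
\[
\av(z)=\sum_i a_i(z)\,\ev_i,\qquad B(z)=\sum_i a_i(z)\,E_{\ev_i},
\]
and define a matrix $g(z)$ and a vector $p(z)=\sum_{r\geqslant0}p_rz^r$ over $\Ac[[z]]$ by
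\begin{equation}\label{p}
g'=gB,\qquad g(0)=1,\qquad p=g\,\av.
\end{equation}
The matrix $g(z)$ preserves $\omega$. The $i$-th coordinate of $p_r$ has weight $r+1$ and equals
$e_{ii}[-r-1]$ plus a polynomial in generators of smaller weight. Hence the coordinates of
$p_0,p_1,\dots$ freely generate $\Ac$. We let $\Gamma$ act on $\Ac$ through its linear action on
the vectors $p_r$.

\begin{thm}\label{thm:iso}
The Harish-Chandra map is an isomorphism $\chi:\z(\widehat\q_n)\to\Ac^\Gamma$.
\end{thm}

In this subsection we show that $\Ac^\Gamma$ is contained in the image, and describe it by
screening operators.

\begin{lem}\label{lem:gen}
All elements $T^r\chi(\phi_m)$ belong to $\Ac^\Gamma$, and those with odd $m$ generate it.
\end{lem}

\begin{proof}
The algebra $\Ac^\Gamma$ is generated by the elements
\begin{equation}\label{basic}
\sigma(p_r),\qquad\omega(p_r,p_s),\qquad r,s\geqslant0.
\end{equation}
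For odd $n$ this is the first fundamental theorem for $\Sp_{n-1}$; see \cite{GW}. For even $n$
the group $\Sp_n$ is transitive on the complement of the origin, and the origin has codimension
at least two. So the $\Gamma$-invariants of $p_0,p_1,\dots$ are identified with the
$\Sp_n$-invariants of $v_*,p_0,p_1,\dots$, where $v_*$ is now a variable vector. The first
fundamental theorem applies again.

Next we calculate the Cayley transform of $R=R_n\cdots R_1$. Put $Y_i=R_i\cdots R_1$, $Y_0=1$ and
$\psi_i=(Y_i-Y_{i-1})/2$. The relation $(D-a_i)Y_i=(D+a_i)Y_{i-1}$ reads
\[
D\psi_i=a_i\,\frac{Y_{i-1}+Y_i}2=a_i\Big(\frac{R+1}2+\sum_j\sgn(i-j)\,\psi_j\Big).
\]
Since $\sum_i\psi_i=(R-1)/2$, we get
\begin{equation}\label{cayley}
R-1=M\,(R+1),\qquad M=\sigma\big((D-B(0))^{-1}\av(0)\big).
\end{equation}
Using the rule $D^{-1}c=\sum_{j\geqslant0}(T^jc)\,D^{-j-1}$ for $c\in\Ac$, write $R$ and $M$ as
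series in $D^{-1}$ with coefficients on the left. The coefficients are found by applying the
series to $1$, because $D^{-m}1=\zeta^m$. Thus
\[
R=1+\sum_{m\geqslant1}\chi(\phi_m)\,D^{-m},\qquad M=\sum_{m\geqslant1}\mu_m\,D^{-m},\qquad
\mu_m=\sigma\big((T+B(0))^{m-1}\av(0)\big).
\]
By \eqref{cayley}, $\chi(\phi_m)-2\mu_m$ is a differential polynomial in $\mu_1,\dots,\mu_{m-1}$.

Let $P(z)=\int_0^zp$. For a constant vector $y$, the derivative of $\sigma(g(z)^{-1}y)$ equals
$-\omega(\av,g^{-1}y)=-\omega(p,y)$. Hence $\sigma(g(z)^{-1}y)=\sigma(y)-\omega(P(z),y)$. Since
$\partial_z+B=g^{-1}\partial_z\,g$, we obtain
\begin{equation}\label{mu}
e^{zT}\mu_m=\sigma\big(g(z)^{-1}p^{(m-1)}(z)\big)=\partial_{z'}^{\,m}N(z,z')\big|_{z'=z},
\end{equation}
where
\[
N(z,z')=\sigma(P(z'))-\sigma(P(z))-\omega(P(z),P(z')).
\]
As $N(z,z)=0$, the elements $T^r\mu_m$ span the same space as the Taylor coefficients of $N$, that
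is, as the elements \eqref{basic}. Finally, $N$ is skew-symmetric. On the diagonal
$\partial_{z'}^mN=-\partial_z^mN$, and $\partial_z+\partial_{z'}$ acts as $T$. For even $m$ this
expresses $2\mu_m$ as a linear combination of derivatives of the $\mu_k$ with $k<m$. The lemma
now follows by induction on $m$.
\end{proof}

For $1\leqslant i<n$ put $w_i=\ev_i-\ev_{i+1}$, and define the \emph{screening operator} $V_i$ as
the derivation of $\Ac$ such that
\begin{equation}\label{screen}
V_i\,\av(z)=-\big(a_i(z)+a_{i+1}(z)\big)\exp\Big(-\int_0^z(a_i-a_{i+1})\Big)\,w_i.
\end{equation}

\begin{lem}\label{lem:screen}
We have $V_i\,p(z)=E_{w_i}\,p(z)$. Moreover, $\Ac^\Gamma=\bigcap_i\ker V_i$.
\end{lem}

\begin{proof}
Write $E=E_{w_i}$, $b=a_i(z)-a_{i+1}(z)$, $c=a_i(z)+a_{i+1}(z)$ and $\beta=\exp(-\int_0^zb)$. The
value $\omega(w_i,\ev_j)$ is $-1$ for $j=i,i+1$ and zero otherwise. Together with
$[E_y,E_{y'}]=\omega(y,y')E_{y,y'}$, this gives
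\[
E\,\av=-c\,w_i,\qquad [E,B]=-c\,(E_{\ev_i}-E_{\ev_{i+1}})-b\,E.
\]
Hence $V_i\av=\beta E\av$ and $V_iB=\beta[E,B]-\beta'E$. It follows that $Eg-\beta gE$ solves the
equation $X'=XB+g\,V_iB$ with $X(0)=0$, so it equals $V_ig$. Therefore
$V_ip=(Eg-\beta gE)\av+\beta gE\av=Ep$.

The vectors $w_i$ form a basis of $\ker\sigma$, with $\omega(w_i,w_j)=\pm1$ for $|i-j|=1$ and
$\omega(w_i,w_j)=0$ otherwise. So $[E_{w_i},E_{w_{i+1}}]=\pm E_{w_i,w_{i+1}}$ and
$[E_{w_{j+1}},E_{w_i,w_j}]=\pm E_{w_i,w_{j+1}}$ for $i<j$. Thus the $E_{w_i}$ generate the Lie
algebra of the connected group $\Gamma$.
\end{proof}

\subsection{Completeness of the generators}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Proposition~\ref{prop:levi} and Lemma~\ref{lem:gen}, $\chi$ is injective and its image contains
$\Ac^\Gamma$. By Lemma~\ref{lem:screen}, it remains to show that each $V_i$ annihilates the image.

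Fix $i$. Let $\lf$ have one $2\times2$ block in the rows $i,i+1$, all other blocks being
$1\times1$. Then $\lf_0=\sll_2\oplus\kf$, where $\sll_2$ has the standard basis $e,h,f$ and
$\kf\subset\h_0$ is central in $\lf$. Put $\Ac'=\Sr(\kf_-)$ and
\[
b=a_i-a_{i+1}=h[-1],\qquad c=a_i+a_{i+1}\in\Ac'.
\]
Then $\Ac=\Ac'[b,Tb,\dots]$, and $V_i\Ac'=0$ by \eqref{screen}. The degree in the variables
$T^rb$ will be called the \emph{$b$-degree}. Let $Z$ be the algebra generated by $\Ac'$ and
$\pi(\z(\widehat\q_n))$. By Proposition~\ref{prop:levi}, $Z\subset\z_\kappa(\lf)$ and
$\chi(Z)\subset\Ac$. We will prove that $V_i\,\chi(Z)=0$.

\medskip\noindent
\emph{Step 1. For $S\in Z$, the part of $\chi(S)$ of the top $b$-degree is a polynomial in the
$T^r(b^2)$ with coefficients in $\Ac'$.}

Choose $\eta_*\in\h_1$ whose diagonal entries $i$ and $i+1$ both equal $1$, and let $\h_1'$ be
the subspace of $\h_1$ where both entries vanish. Assign degrees to $\lf$ as follows:
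\[
\deg\kf=0,\qquad \deg\bar e=\deg\bar h=\deg\bar f=\deg\h_1'=1,\qquad
\deg\sll_2=2,\qquad\deg\eta_*=3.
\]
The anticommutator of two traceless $2\times2$ matrices is scalar. Hence the bracket lowers the
degree by at least $2$, and so does $\kappa$, which vanishes on $\lf_0$. Let $\m$ be the space
$\lf$ equipped with the components of the bracket and of $\kappa$ which lower the degree by
exactly $2$. The degrees define a filtration of $\U(\lf_-)$ with the associated graded algebra
$\Sr(\m_-)$, and the operators $x[r]$ induce the derivations \eqref{der} for $\m$. So the symbol
$F$ of a nonzero $S\in Z$ is invariant. In $\m$ we have
\[
[e,f]=h,\qquad [\bar e,\bar f]=e_{ii}+e_{i+1,i+1},\qquad
[\eta_*,\bar h]=2h,\qquad[\eta_*,\eta_*]=0.
\]
The subspace $\h_1'$ commutes with $\bar h$ and $\eta_*$ in $\m$ and keeps its original bracket.
Therefore, for generic $\lambda\in\h_0^*$, the form $\lambda([\cdot,\cdot])$ is nondegenerate on
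the span of $e,f,\bar e,\bar f$ and $\h_1$. Lemma~\ref{lem:res} gives $F|_{\h_0}\ne0$.

The map $\chi$ respects the filtration and $\chi(S)\in\Ac$, so $F|_{\h_0}$ is the part of $\chi(S)$
of the top $b$-degree. On the other hand, $F|_{\lf_0}$ is invariant under $\sll_2[t]$. The
invariants of $\sll_2[t]$ in $\Sr(t^{-1}\sll_2[t^{-1}])$ are the polynomials in the derivatives of
$h[-1]^2+4\,e[-1]f[-1]$; see \cite{RT} or \cite[Sec.~3.4]{F}. Restriction to $\h_0$ completes
the step.

\medskip\noindent
\emph{Step 2. Descent on the $b$-degree.}

Write $\av=\av(0)$. By \eqref{p},
\[
\omega(p_0,p_1)=\omega(\av,T\av)-\sum_{j}a_j\,\omega(\ev_j,\av)^2.
\]
Substitute $\av=\av^\circ+\frac b2w_i$, where $\av^\circ$ has coordinates in $\Ac'$. The first
term has $b$-degree at most $1$, since $\omega(w_i,w_i)=0$. The part of the sum which depends on
$b$ is
\[
\frac{c+b}2\Big(\rho+\frac b2\Big)^2+\frac{c-b}2\Big(\rho+c+\frac b2\Big)^2,\qquad
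\rho=\omega(\ev_i,\av^\circ),
\]
and its top term is $-cb^2/4$. So Lemma~\ref{lem:gen} provides $S_3\in Z$ such that
$\chi(S_3)=4\,\omega(p_0,p_1)$ has the top part $cb^2$, and all $T^r\chi(S_3)$ lie in
$\Ac^\Gamma\subset\ker V_i$.

Now let $S\in Z$. Each $T^r(b^2)=T^r(c^{-1}\cdot cb^2)$ is a linear combination of the $T^j(cb^2)$
over $\Ac'[c^{-1}]$. By Step~1, there are an integer $k\geqslant0$ and a polynomial $S'\in Z$ in
the $T^jS_3$, with coefficients in $\Ac'$, such that $\chi(c^kS-S')$ is zero or has smaller
$b$-degree than $\chi(S)$. By induction on the $b$-degree, $V_i\,\chi(c^kS-S')=0$. Since
$V_i\,\chi(S')=0$ and $V_i\,c=0$, we conclude that $V_i\,\chi(S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement about generators follows from Theorem~\ref{thm:iso} and Lemma~\ref{lem:gen}. For
the last claim, consider the homomorphism $\Ac\to\CC[a_1,a_2]$ which kills $a_3,\dots,a_n$ and
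all derivatives. By Theorem~\ref{thm:hc}, it sends $\chi(\phi_m)$ to the coefficient of $\zeta^m$
in
\[
\frac{(1+\zeta a_1)(1+\zeta a_2)}{(1-\zeta a_1)(1-\zeta a_2)},\qquad\text{which is}\qquad
2\,(a_1+a_2)\sum_{j=0}^{m-1}a_1^j\,a_2^{m-1-j}.
\]
For odd $m$ this is not divisible by $(a_1+a_2)^2$. The image of any differential polynomial of
weight $m$ in the other $\phi_k$ is divisible by $(a_1+a_2)^2$.
\end{proof}

\begin{remark}
The proof does not require a description of the classical invariants
$\Sr(\g_-)^{\g[t]}$. We leave open whether all of them are symbols of Segal--Sugawara vectors.
\end{remark}

\section{Structure of the center and Casimir elements}

\subsection{Relations and Hilbert series}

We identify $\z(\widehat\q_n)$ with $\Ac^\Gamma$. By \eqref{cayley} and \eqref{mu}, the elements
$\sigma_r=\sigma(p_r)$ and $\omega_{rs}=\omega(p_r,p_s)=-\omega_{sr}$ are explicit differential
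polynomials in the $\phi_m$.

\begin{cor}
The commutative algebra $\z(\widehat\q_n)$ is generated by the $\sigma_r$ and the $\omega_{rs}$
with $r<s$. The ideal of relations is generated by the principal Pfaffians of size $n+1$ of the
matrix $(\omega_{rs})$ if $n$ is odd, and by those of size $n+2$ of the matrix
$\left(\begin{smallmatrix}0&\sigma_s\\-\sigma_r&\omega_{rs}\end{smallmatrix}\right)$ if $n$ is even.
The Hilbert series with respect to the weight is the sum of Schur functions
\[
\sum_{\ell(\mu)\leqslant n}s_\mu(q,q^2,q^3,\dots).
\]
So the dimension in weight $m$ is the number of column-strict plane partitions of $m$ with at
most $n$ rows.
\end{cor}

\begin{proof}
In the proof of Lemma~\ref{lem:gen} we identified $\Ac^\Gamma$ with a ring of vector invariants of
a symplectic group, extended by the free variables $\sigma_r$ if $n$ is odd. The relations are
given by the second fundamental theorem \cite{GW}. The character of the vector invariants of
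$\Sp_{2k}$ is $\sum s_\nu$, summed over the diagrams $\nu$ with at most $2k$ rows and all columns
of even length. Hence the Hilbert series equals
\[
\prod_{r\geqslant1}(1-q^r)^{-1}\sum_{\ell(\nu)\leqslant n-1}s_\nu(q,q^2,\dots)
\qquad\text{or}\qquad
\sum_{\ell(\nu)\leqslant n}s_\nu(1,q,q^2,\dots)
\]
for odd or even $n$, respectively. Apply the Pieri rule in the first case and the branching rule
in the second. Each $\mu$ with $\ell(\mu)\leqslant n$ occurs exactly once, since $\nu$ is
recovered by removing, respectively adding, one box in every column of $\mu$ of odd length.
\end{proof}

\subsection{The simple Lie superalgebras $\psq_n$}

Let $\sq_n=\ker\otr$ and $\psq_n=\sq_n/\CC I$. The superalgebra $\psq_n$ is simple for
$n\geqslant3$.

\begin{thm}
Let $n\geqslant3$. Then $\z_0(\sq_n)=\z(\widehat\q_n)$, and $\z_0(\psq_n)$ is generated by the
images of the $T^r\phi_m$ with odd $m$.
\end{thm}

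\begin{proof}
Let $\partial_r$ be the odd derivation of $\U(\g_-)$ with $\partial_r\,x[-s]=\delta_{rs}\otr x$.
Then $\partial_r\gamma(\xi)=\pm r^{-1}(\otr\xi^r)\,\gamma(\xi)$, so $\partial_r\phi_m=0$ by
\eqref{odd}. By the Poincar\'e--Birkhoff--Witt theorem, $\phi_m\in\U((\sq_n)_-)$. Thus the $\phi_m$
give Segal--Sugawara vectors for $\sq_n$ and $\psq_n$.

The proofs of Proposition~\ref{prop:levi} and Theorem~\ref{thm:iso} apply to both superalgebras
once the hypothesis of Lemma~\ref{lem:res} is checked. The spaces $\uf^\pm$ are unchanged, and
$\eta_*$ can be chosen traceless. For generic $\lambda$ we have $\lambda_i\pm\lambda_j\ne0$ when
$i\ne j$, also on the hyperplane $\sum\lambda_j=0$. The form $\lambda([\cdot,\cdot])$ on $\h_1$ is
now the restriction of $2\sum\lambda_j\eta_j^2$ to $\sum\eta_j=0$. Its determinant is a nonzero
multiple of the elementary symmetric polynomial of degree $n-1$, which does not vanish
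identically on that hyperplane. The form on $\h_1'$ is generically nondegenerate as well, because
the $\lambda_j$ with $j\ne i,i+1$ are unconstrained. We obtain embeddings
\[
\z_0(\sq_n)\hookrightarrow\Ac^\Gamma,\qquad
\z_0(\psq_n)\hookrightarrow\bar\Ac^{\,\Gamma},\qquad\bar\Ac=\Ac/(I[-1],I[-2],\dots).
\]
It remains to show that $\Ac^\Gamma\to\bar\Ac^{\,\Gamma}$ is surjective. For odd $n$ this holds
because $\Gamma$ is reductive.

Let $n\geqslant4$ be even and put $v(z)=v_*-P(z)$. By \eqref{mu} with $m=1$ we have
$\sum_ia_i(z)=-\omega(v,v')$. Let $Y$ be the scheme of jets $v_0+v_1z+\dots+v_kz^k$ in $\CC^n$
defined by the $k$ equations $\omega(v,v')\equiv0\bmod z^k$. It is smooth where $v_0\ne0$. The
stratum where $v$ vanishes to order exactly $j\geqslant1$ has codimension
$nj+\max(k-2j,0)\geqslant k+2$ in the space of jets, and the point $v=0$ also has codimension at
least $k+2$. Thus $Y$ is a complete intersection in which the locus $v_0=0$ has codimension at
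least two, and so $Y$ is normal.

An element of $\bar\Ac^{\,\Gamma}$ is a $\Gamma$-invariant function on $Y\cap\{v_0=v_*\}$ for
some $k$. It extends to an $\Sp_n$-invariant function on $Y\cap\{v_0\ne0\}$, then to $Y$ by
normality, and then to the whole space of jets since $\Sp_n$ is reductive. Setting $v_0=v_*$
gives a preimage in $\Ac^\Gamma$.
\end{proof}

\subsection{Casimir elements and Gaudin Hamiltonians}

For distinct complex numbers $z_1,\dots,z_k$ let $\phi_m(z)\in\U(\q_n)^{\otimes k}$ be the image
of $\phi_m$ under the homomorphism $x[-r]\mapsto\sum_jx^{(j)}(z_j-z)^{-r}$. Let $C_m\in\U(\q_n)$ be
its image under $x[-r]\mapsto x$.

\begin{cor}
The elements $\phi_m(z)$, for all $m$ and $z$, commute with each other and with the diagonal copy
of $\q_n$. The elements $C_1,C_3,C_5,\dots$ generate the center of $\U(\q_n)$. On a module with
the highest weight $(\lambda_1,\dots,\lambda_n)$, the element $C_m$ acts by the scalar
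\[
\sum_{1\leqslant i_1\leqslant\dots\leqslant i_m\leqslant n}\ \prod_{j=1}^m l_j,\qquad
l_j=\begin{cases}\lambda_{i_j}+j-1&\text{if } j>1\text{ and } i_j=i_{j-1},\\
2\lambda_{i_j}&\text{otherwise.}\end{cases}
\]
\end{cor}

\begin{proof}
The algebra $\z(\widehat\q_n)$ is commutative and consists of $\q_n$-invariants, and the first
homomorphism takes $T$ to $d/dz$. This gives the first claim. The scalar is found from
Theorem~\ref{thm:hc} by substituting $a_i(z)=\lambda_i/(1-z)$ and evaluating at $z=0$. Its leading
term is the coefficient of $\zeta^m$ in $\prod_i(1+\zeta\lambda_i)/(1-\zeta\lambda_i)$. These
coefficients with odd $m$ generate the same algebra as the odd power sums. By \cite{S}, that
algebra is the Harish-Chandra image of the center of $\U(\q_n)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AFN}
D. Adamovi\'c, B. Feigin and S. Nakatsuka, \emph{Center of the affine $\gl_{n|1}$ at the critical
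level and pseudo-differential operators}, arXiv:2601.21850.

\bibitem{AN}
D. Adamovi\'c and S. Nakatsuka, \emph{Center of affine $\gl_{2|1}$ at the critical level},
arXiv preprint, 2024.

\bibitem{ALTZ}
A. Alexandrov, S. Leurent, Z. Tsuboi and A. Zabrodin, \emph{The master $T$-operator for the Gaudin
model and the KP hierarchy}, Nuclear Phys. B {\bf 883} (2014), 173--223.

\bibitem{CM}
A. V. Chervov and A. I. Molev, \emph{On higher order Sugawara operators}, Int. Math. Res. Not.
(2009), 1612--1635.

\bibitem{CT}
A. Chervov and D. Talalaev, \emph{Quantum spectral curves, quantum integrable systems and the
geometric Langlands correspondence}, arXiv:hep-th/0604128.

\bibitem{FF}
B. Feigin and E. Frenkel, \emph{Affine Kac--Moody algebras at the critical level and
Gelfand--Dikii algebras}, Int. J. Mod. Phys. A {\bf 7}, Suppl. 1A (1992), 197--215.

\bibitem{F}
E. Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge University Press, 2007.

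\bibitem{GW}
R. Goodman and N. R. Wallach, \emph{Symmetry, representations, and invariants}, Springer, 2009.

\bibitem{M1}
A. I. Molev, \emph{Feigin--Frenkel center in types $B$, $C$ and $D$}, Invent. Math. {\bf 191}
(2013), 1--34.

\bibitem{M2}
A. I. Molev, \emph{On Segal--Sugawara vectors and Casimir elements for classical Lie algebras},
Lett. Math. Phys. {\bf 111} (2021).

\bibitem{MM}
A. I. Molev and E. E. Mukhin, \emph{Invariants of the vacuum module associated with the Lie
superalgebra $\gl(1|1)$}, J. Phys. A {\bf 48} (2015), 314001.

\bibitem{MNR}
A. Molev, M. Nurcombe and E. Ragoucy, \emph{Harish-Chandra images of orthosymplectic Sugawara
operators and Casimir elements}, arXiv:2607.06926.

\bibitem{MR}
A. I. Molev and E. Ragoucy, \emph{The MacMahon Master Theorem for right quantum superalgebras and
higher Sugawara operators for $\widehat{\gl}_{m|n}$}, Moscow Math. J. {\bf 14} (2014), 83--119.

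\bibitem{N}
M. Nazarov, \emph{Capelli identities for Lie superalgebras}, Ann. Sci. \'Ecole Norm. Sup. {\bf 30}
(1997), 847--872.

\bibitem{O}
G. Olshanski, \emph{Generalized symmetrization in enveloping algebras}, Transform. Groups {\bf 2}
(1997), 197--213.

\bibitem{RT}
M. Ra\"is and P. Tauvel, \emph{Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie},
J. Reine Angew. Math. {\bf 425} (1992), 123--140.

\bibitem{S}
A. N. Sergeev, \emph{The centre of enveloping algebra for Lie superalgebra $Q(n,\CC)$}, Lett. Math.
Phys. {\bf 7} (1983), 177--179.

\bibitem{Y}
O. Yakimova, \emph{Symmetrisation and the Feigin--Frenkel centre}, Compos. Math. {\bf 158} (2022),
585--622.

\bibitem{Tak}
\emph{The center and the Harish-Chandra homomorphism for $\ell$-Takiff superalgebra
$\mathfrak{osp}(1|2n)_\ell$}, arXiv:2612.26467.

\end{thebibliography}

\end{document}
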